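# Perturbations in Bianchi spacetimes: a closed system for every type and tilt, and the growth of density contrasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testing cosmic isotropy requires a perturbation theory for homogeneous, anisotropic universes. Scholtens, Seri, Waalkens and van de Weygaert derived an equation for scalar perturbations of Newtonian form on Bianchi spacetimes. When there is shear, that form is not a gauge choice, and it omits almost all perturbations. This study gives a closed, gauge-invariant and unconstrained system for a barotropic fluid on a background of any Bianchi type, with arbitrary shear, curvature and tilt. Mode by mode, the system is proved to be well posed and equivalent to the linearized Einstein–Euler equations modulo gauge. It is then applied to density contrasts in dust. Generic contrasts grow as $t^{\sqrt{10}/4}$ in every expanding orthogonal Bianchi II dust universe with $\Lambda=0$. In the Collins universes of type VI$_h$, $-1<h\le0$, they grow as $t^{(\sqrt{-h}+\sqrt{2+h})/2}$. Both rates exceed the Einstein–de Sitter rate $t^{2/3}$.

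## 1. Introduction

The Cosmological Principle asserts that the universe is homogeneous and isotropic on large scales. Several observations have put its second half under scrutiny [1]. Giving up isotropy leads to the Bianchi models, and comparing these with observed structure requires their inhomogeneous perturbations.

For Bianchi I, a complete theory exists [2–5]. Beyond type I, there are closed systems for orthogonal, locally rotationally symmetric models [6, 7], and treatments of particular curved backgrounds [8–10]. Nearly isotropic Bianchi models have also been described as perturbations of Friedmann (FLRW) models [11]. We are not aware of a published complete system for a general Bianchi type, or for a tilted fluid.

Scholtens et al. [12, 13] addressed all types at once. They inserted the ansatz $\delta g_{\mu\nu}=-2\phi\,u_\mu u_\nu-2\psi\,h_{\mu\nu}$ into the field equations and, for $\phi=\psi$, obtained a wave equation for $\psi$, which they call the HAIPE. That equation is only a necessary condition on perturbations of this form. We show in §4.1 that in the presence of shear the form is far too restrictive.

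The main result of this work is Theorem 4.1, which needs no ansatz. The unknowns are a density perturbation $\zeta$, a momentum perturbation $b$, and a pair $(E,\Pi)$ of transverse traceless (TT) tensors. These eight functions are gauge invariant, can be prescribed freely, and obey the closed system (4.2)–(4.3). They determine the whole perturbation. For example, the curvature potential follows from

$$2(\Delta+\dot\theta)\psi=D\big(F\zeta+\langle V,b\rangle\big)+\langle \mathrm{Ric}-\mathcal T,E\rangle+\langle\sigma,P\rangle ,$$

in notation introduced below. For orthogonal flow, the system yields the exact counterpart (5.1) of the HAIPE. The second result, Theorem 6.1, determines the sharp growth rate of density contrasts on backgrounds whose anisotropy never decays.

The gauge we use is borrowed. It combines Bardeen's uniform expansion slicing [14] with York's decomposition [15], as in the Hamiltonian reduction of Fischer and Moncrief [16]. The contributions here are the explicit system, the proof that the gauge is nondegenerate on almost all modes of every Bianchi metric, and the growth law. That the expansion rate along the wave vector controls growth is known in the Kasner phase of Bianchi I, from short-wavelength approximations [2, 17, 18].

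### Layout of this paper

In §2 we describe the background and its modes. In §3 we linearize the field equations in an arbitrary gauge. In §4 we fix the gauge and prove the main theorem. We specialize to orthogonal flow in §5, treat density contrasts in §6, and end with a discussion.

## 2. Preliminaries

### 2.1 Homogeneous geometries

Let $G$ be a simply connected three-dimensional Lie group. The background metric on $I\times G$ is $-dt^2+h(t)$, with $h(t)$ left-invariant and not necessarily diagonal. We set $8\pi G_{\rm N}=1$.

The symbols $\nabla$, $\Delta=\nabla^a\nabla_a$, $\mathrm{Ric}$ and $R$ refer to $h$. We identify vectors with 1-forms and 2-tensors with matrices. We write $\langle\cdot,\cdot\rangle$ for pointwise contraction, $A^{\rm TF}$ for the symmetric trace-free part, and $(\operatorname{div}A)_i=\nabla_jA^j{}_i$. The expansion tensor of the slices is

$$K=\tfrac12h^{-1}\mathcal L_th=\tfrac13\theta+\sigma,\qquad|\sigma|^2=\langle\sigma,\sigma\rangle .$$

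We use an invariant orthonormal frame with $\mathcal L_te_a=-Ke_a$. A dot differentiates components in this frame. Thus $\mathcal L_t\omega=\dot\omega+K\omega$ for 1-forms, and $\mathcal L_tA=\dot A-[K,A]$ for mixed tensors.

Two operators on vector fields will recur, together with their adjoints on symmetric trace-free tensors:

$$\begin{aligned}LX&=(\tfrac12\mathcal L_Xh)^{\rm TF},& L^*A&=-\operatorname{div}A,\\ \mathcal JX&=(\mathcal L_XK)^{\rm TF},&(\mathcal J^*A)_i&=\langle\nabla_iK,A\rangle+(\operatorname{div}[K,A])_i .\end{aligned}$$

Differentiating $\mathcal L_Xh$ in time gives the first identity below. The second is Bochner's formula.

$$\dot L=\mathcal J-LK,\qquad \|LX\|^2=\tfrac12\|\nabla X\|^2+\tfrac16\|\operatorname{div}X\|^2-\tfrac12(\mathrm{Ric}\,X,X).\tag{2.1}$$

### 2.2 The 3+1 decomposition

Consider a general metric with lapse $N$ and shift $\beta$. Let $\varepsilon$, $J$ and $\mathcal T$ be the energy density, momentum density and stress seen by the normal observers. The Einstein equations read [19]

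$$\begin{aligned}
&\mathcal L_th=2NhK+\mathcal L_\beta h,\qquad R+\theta^2-\operatorname{tr}K^2=2\varepsilon+2\Lambda,\qquad \operatorname{div}K-d\theta=-J,\\
&(\mathcal L_t-\mathcal L_\beta)K=\nabla^2N-N\big[\mathrm{Ric}+\theta K-\mathcal T+\tfrac12(\operatorname{tr}\mathcal T-\varepsilon)-\Lambda\big].
\end{aligned}\tag{2.2}$$

We replace the trace of the last equation by the Raychaudhuri equation,

$$(\partial_t-\mathcal L_\beta)\theta=\Delta N-N\big[\operatorname{tr}K^2+\tfrac12(\varepsilon+\operatorname{tr}\mathcal T)-\Lambda\big].\tag{2.3}$$

The matter is a perfect fluid with $p=p(\rho)$, $\rho+p>0$ and $c_s^2=p'(\rho)$. Its velocity relative to the normal observers is $V$; a background with $V\neq0$ is *tilted*, and one with $V=0$ is *orthogonal*. **We assume either $0<c_s\le1$ with arbitrary tilt, or orthogonal dust.**

Define $n$ by $dn/n=d\rho/(\rho+p)$, and put $f=(\rho+p)/n$ and $\Gamma=(1-|V|^2)^{-1/2}$. Then set

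$$D=n\Gamma,\qquad B=f\Gamma V,\qquad F=f\Gamma=(f^2+|B|^2)^{1/2},$$

so that $\varepsilon=DF-p$, $J=DB$ and $\mathcal T=V\otimes J+p$. With $\mathcal U=NV-\beta$, the fluid equations in Lichnerowicz–Taub form are

$$\partial_t(\sqrt h\,D)+\partial_i(\sqrt h\,D\,\mathcal U^i)=0,\qquad \mathcal L_tB+i_{\mathcal U}dB+d\big(NF-B(\beta)\big)=0.\tag{2.4}$$

On the background, (2.2) and (2.3) give

$$\operatorname{div}\sigma=-J,\qquad\dot\sigma+\theta\sigma=(\mathcal T-\mathrm{Ric})^{\rm TF},\qquad 2\dot\theta=R-3|\sigma|^2-3\varepsilon-\operatorname{tr}\mathcal T .\tag{2.5}$$

Since $3\varepsilon+\operatorname{tr}\mathcal T=DF(3+|V|^2)>0$, we always have $\dot\theta<R/2$.

### 2.3 Modes

In types I–VII, $G=\mathbb R\ltimes\mathbb R^2$, where $x\in\mathbb R$ acts on $y\in\mathbb R^2$ through a $2\times2$ matrix $M$. Let $\mathcal H_\nu$ be the space of functions $e^{i\nu\cdot y}\varphi(x)$ that are square integrable in $x$ for a fixed invariant volume. Under the action of $x$, the wave vector $\nu$ traces out an orbit. There are three cases.

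- **(a)** $M=0$, which is type I. We require $\nu\ne0$.
- **(b)** Types II, VII$_0$ and VI$_h$ with $-1<h\le0$. For $\nu$ outside at most two lines, the orbit is a straight line, an ellipse or a hyperbola-like curve. It is closed and contains no fixed point. We require this.
- **(c)** All remaining types among I–VII. Up to an overall sign, $\operatorname{tr}M>0$ and the eigenvalues of $M$ have nonnegative real parts. Every $\nu$ is allowed.

**Definition 2.1.** A *mode space* $\mathcal H$ is one of these $\mathcal H_\nu$; or all of $L^2(G)$ in type VIII; or, in type IX, the span of the Wigner functions of a spin $j\ge3/2$.

Every square-integrable field is a superposition of such modes, apart from a finite-dimensional space in type IX. A tensor lies in $\mathcal H$ if its frame components do. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm, and $\mathcal H^s$ for the Sobolev spaces. *Smooth* means lying in every $\mathcal H^s$.

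Normalized right translations define a unitary representation $\pi$ on $\mathcal H$. An invariant field $X$ acts as $d\pi(X)-\frac12\operatorname{div}X$. We denote by $\mu$ the positive character of $G$ with $X\mu=-\frac12(\operatorname{div}X)\mu$.

**Lemma 2.2.** *On every mode space and at every time, $L^*L$ and $-(\Delta+\dot\theta)$ are bounded below by positive constants.*

*Proof. The scalar operator.* In types I–VIII, $R\le0$ [20], so $\dot\theta<0$. In type IX, write an orthonormal frame as $\lambda_iX_i$, with $[X_1,X_2]=2X_3$ cyclically and $\lambda_1\ge\lambda_2\ge\lambda_3>0$. Then

$$R=4\sum_i\lambda_i^2-2\sum_{\rm cyc}(\lambda_j\lambda_k/\lambda_i)^2\le4(\lambda_2^2+\lambda_3^2).$$

Hence $-\Delta\ge-\lambda_2^2(X_1^2+X_2^2)\ge4j\lambda_2^2>R/2>\dot\theta$.

*The vector operator in types I and IX.* In type I the bound follows from (2.1). In type IX, $\mathcal H$ is finite-dimensional, so we must exclude conformal Killing fields of spin $j\ge3/2$. For the round metric only spins $0$, $\frac12$ and $1$ occur. Otherwise the Cotton tensor has constant nonzero norm, so conformal Killing fields are Killing. They then form an algebra of dimension three or four containing $\mathfrak{su}(2)$, and only spins $0$ and $1$ occur.

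*The other types.* Suppose that $\|X_m\|=1$ and $\|LX_m\|\to0$. By (2.1), $X_m$ is bounded in $\mathcal H^1$. For each index $c$, define a vector field on $G$ by

$$Z^c_m(g)=\mu(g)\sum_a\big(\pi(g)X^a_m,X^c_m\big)\,e_a .$$

These fields are locally equicontinuous, and $LZ^c_m\to0$ locally uniformly. A subsequence therefore converges to conformal Killing fields $Z^c$ with $|Z^c|\le\mu$. They do not all vanish, because $\sum_c\langle Z^c,e_c\rangle=1$ at the identity.

Conformal Killing fields form a finite-dimensional space. So the left translates of the $Z^c$, divided by the corresponding values of $\mu$, span a bounded finite-dimensional representation of $G$.

In type VIII such a representation is trivial. Then $\sum_a(\pi(g)X_m^a,X_m^a)\to1$ locally uniformly. By the Hulanicki–Reiter theorem [21], this would make $\widetilde{SL}_2(\mathbb R)$ amenable, which it is not.

In types II–VII the group is solvable. Lie's theorem gives a nonzero conformal Killing field $Z=\mu\gamma X_0$ in this span, with $\gamma$ a unitary character and $X_0$ invariant. Let $\nu'$ be the frequency of $\gamma$ along $\mathbb R^2$. It annihilates $\operatorname{im}M$, so it is a fixed point. It also lies in the closure of the orbit of $\nu$, because the matrix coefficients of $\pi$ have their frequencies along $\mathbb R^2$ in that closed set. This is impossible in case (b).

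In case (c), take $e_2,e_3$ tangent to $\mathbb R^2$, with $[e_1,e_A]=-Me_A$ and $\operatorname{div}e_1=\operatorname{tr}M>0$. Write $X_0=\xi e_1+\upsilon$ with $\upsilon\perp e_1$. Write also $e_1(\mu\gamma)=\tau\mu\gamma$, so that $\operatorname{Re}\tau<0$.

There is a unit vector $e\in\mathbb R^2$ with $\nu'(e)=0$ and $\langle e,Me\rangle>0$. If $\nu'=0$, this follows from $\operatorname{tr}M>0$. Otherwise $M$ has rank one, and we take $e\in\operatorname{im}M$. Now $LZ=0$ equates the $(e_1,e_1)$ and $(e,e)$ components of $\mathcal L_Zh$, and annihilates its $(e_1,e_A)$ components:

$$\tau\xi=\langle e,Me\rangle\,\xi,\qquad(\tau-M)\upsilon+i\xi\nu'=0 .$$

The first equation gives $\xi=0$. The second then gives $\upsilon=0$, a contradiction. ∎

By elliptic regularity, $\mathcal G:=(L^*L)^{-1}$ and $(\Delta+\dot\theta)^{-1}$ map $\mathcal H^s$ to $\mathcal H^{s+2}$ and depend smoothly on $t$. The orthogonal projector onto TT tensors is

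$$\mathbb PA=(1-L\mathcal GL^*)A^{\rm TF}.$$

## 3. Deriving perturbations

### 3.1 The metric tensor

A general perturbation has lapse $1+\phi$, shift $\beta$, and

$$\tfrac12h^{-1}\delta h=S=E-\psi,\qquad\operatorname{tr}E=0 .$$

Since $hK$ is symmetric, $\delta K=k+[K,S]$ with $k$ symmetric. We write $k=\Sigma+\frac13\vartheta$ with $\Sigma$ trace-free, and define $P:=\Sigma-3\psi\sigma$.

The first equation of (2.2) linearizes to $\dot S=k+\phi K+\frac12\mathcal L_\beta h$. Its two parts are

$$\dot E=P+(3\psi+\phi)\sigma+L\beta,\qquad-3\dot\psi=\vartheta+\theta\phi+\operatorname{div}\beta.\tag{3.1}$$

A gauge vector $T\partial_t+X$ acts by

$$\begin{aligned}\vartheta&\to\vartheta+(\Delta+\dot\theta)T,&E&\to E+T\sigma+LX,\\ \phi&\to\phi+\dot T,&\Sigma&\to\Sigma+T\dot\sigma+L\,dT+\mathcal JX .\end{aligned}\tag{3.2}$$

### 3.2 The energy-momentum tensor

Our fluid variables are $\zeta:=\delta\ln(\sqrt h\,D)$ and the 1-form $b:=\delta B$. Put $\delta_n=\delta n/n$. Differentiating the definitions in §2.2 gives

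$$\begin{aligned}
(1-c_s^2|V|^2)\,\delta_n&=\zeta+3\psi-F^{-1}\langle V,b-SB\rangle,\\
\delta F&=c_s^2F(1-|V|^2)\,\delta_n+\langle V,b-SB\rangle,\\
\delta V&=F^{-1}(b-2SB-V\delta F),\\
\delta J&=D(b+\zeta B)+3\psi J,\\
\delta\mathcal T&=\delta V\otimes J+V\otimes\delta J+c_s^2(\rho+p)\,\delta_n,\\
\delta\varepsilon&=D(F\zeta+\langle V,b\rangle)-\langle\mathcal T,E\rangle+(3\varepsilon+\operatorname{tr}\mathcal T)\psi .
\end{aligned}\tag{3.3}$$

### 3.3 The Einstein equation

The standard variations of the connection and of the mixed Ricci tensor give

$$\begin{aligned}
\delta(\operatorname{div}K)&=\operatorname{div}k+\mathcal J^*E-d\langle K,S\rangle+K\,d\operatorname{tr}S,\\
\operatorname{sym}\delta\mathrm{Ric}&=-\Delta S-2\mathring RS+\mathcal L_{\operatorname{div}S}h-\nabla^2\operatorname{tr}S,\\
\operatorname{sym}\mathcal L_t\delta K&=\dot k-[K,[K,S]].
\end{aligned}$$

Here $(\mathring RS)_{ij}=R_{ikjl}S^{kl}$. In three dimensions, $2(\mathring RE)^{\rm TF}=RE-2(\mathrm{Ric}\,E+E\,\mathrm{Ric})^{\rm TF}$. We abbreviate

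$$\mathcal ME:=RE-2(\mathrm{Ric}\,E+E\,\mathrm{Ric})+[\sigma,[\sigma,E]].$$

The trace-free evolution equation then linearizes to

$$\dot\Sigma+\theta\Sigma=\big\{\Delta E+\mathcal ME-2L\operatorname{div}E+\mathcal J\beta+\nabla^2(\phi-\psi)+\phi\dot\sigma-2\psi\,\mathrm{Ric}-\vartheta\sigma+\delta\mathcal T\big\}^{\rm TF}.$$

We substitute $\Sigma=P+3\psi\sigma$ here, in the two constraints, and in (2.3). Using (2.5) and (3.1), we obtain the following.

> **Perturbation equations in any gauge, for any matter**
>
> $$\delta\varepsilon=2\Delta\psi+(R-3|\sigma|^2)\psi+\operatorname{div}\operatorname{div}E-\langle\mathrm{Ric},E\rangle+\tfrac23\theta\vartheta-\langle\sigma,P\rangle,\tag{3.4a}$$
>
> $$\delta J-3\psi J=L^*P+\tfrac23d\vartheta+d\langle\sigma,E\rangle-\mathcal J^*E,\tag{3.4b}$$
>
> $$\dot\vartheta+\tfrac23\theta\vartheta=(\Delta+\dot\theta)\phi-2\langle\sigma,P\rangle-6|\sigma|^2\psi-\tfrac12\delta(\varepsilon+\operatorname{tr}\mathcal T),\tag{3.4c}$$
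>
> $$\begin{aligned}\dot P+\theta P=\big\{&\Delta E+\mathcal ME-2L\operatorname{div}E+\mathcal J\beta+\sigma\operatorname{div}\beta\\&+(\nabla^2-\mathrm{Ric})(\phi-\psi)+\delta\mathcal T+(\phi-3\psi)\mathcal T\big\}^{\rm TF}.\end{aligned}\tag{3.4d}$$

## 4. Fixing the gauge

### 4.1 The Newtonian ansatz

On an orthogonal background, the ansatz behind the HAIPE is $E=0$, $\beta=0$, $\phi=\psi$. Then (3.1) gives $P=-4\psi\sigma$. For a perfect fluid, (3.4d) becomes

$$\dot\psi\,\sigma=\psi\,\mathrm{Ric}^{\rm TF}.\tag{4.1}$$

The same condition follows from the stress equation of [12] when the anisotropic stress is set to zero.

While $\sigma\neq0$, this is a first-order ordinary differential equation for $\psi$. In Bianchi I it forces $\psi$ to be static. The ansatz thus leaves at most one free function of space, whereas the general perturbation has eight.

### 4.2 The closed system

We impose instead

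$$\vartheta=0,\qquad\operatorname{div}E=0,$$

and split $P=\Pi+LY$ with $\Pi$ a TT tensor. Differentiating $L^*E=0$ with (2.1) gives $L^*\dot E=-\mathcal J^*E$.

Four equations now become elliptic. They are (3.4b), (3.4a), (3.4c), and $L^*$ applied to the first equation of (3.1). In that order, and with (2.5) and (3.3), they give

$$\begin{aligned}
Y&=\mathcal G\big[\mathcal J^*E-d\langle\sigma,E\rangle+D(b+\zeta B)\big],\qquad P=\Pi+LY,\\
2(\Delta+\dot\theta)\psi&=D\big(F\zeta+\langle V,b\rangle\big)+\langle\mathrm{Ric}-\mathcal T,E\rangle+\langle\sigma,P\rangle,\\
(\Delta+\dot\theta)\phi&=\tfrac12\delta(\varepsilon+\operatorname{tr}\mathcal T)+2\langle\sigma,P\rangle+6|\sigma|^2\psi,\\
\beta&=-Y-\mathcal G\big[\mathcal J^*E+L^*\big((3\psi+\phi)\sigma\big)\big].
\end{aligned}\tag{4.2}$$

Each line involves only $(\zeta,b,E,\Pi)$ and the lines above it.

For the evolution, we linearize (2.4) and apply $\mathbb P$ to (3.1) and (3.4d). We use $\mathbb PL=0$, and $\mathbb P\dot P=\mathbb P\dot\Pi+\mathbb P\mathcal JY$, which follows from (2.1).

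> **The closed system.** With $U=\delta V+\phi V-\beta$,
>
> $$\begin{aligned}
&\dot\zeta+\langle V,d\zeta\rangle+\operatorname{div}U=0,\\
&\dot b+Kb+i_Vdb+i_UdB+d\big(\delta F+F\phi-\langle B,\beta\rangle\big)=0,\\
&\mathbb P\dot E=\Pi+\mathbb P\big[(3\psi+\phi)\sigma\big],\\
&\mathbb P\dot\Pi+\theta\Pi=\mathbb P\big[\Delta E+\mathcal ME+\mathcal J(\beta-Y)+\sigma\operatorname{div}\beta+(\psi-\phi)\mathrm{Ric}+\delta\mathcal T+(\phi-3\psi)\mathcal T\big].
\end{aligned}\tag{4.3}$$

**Theorem 4.1.** *Consider a background as in §2.2, of any Bianchi type, and smooth perturbations in any mode space.*

1. *Exactly one gauge vector brings a given solution of the linearized Einstein–Euler equations to the gauge $\vartheta=0$, $\operatorname{div}E=0$. The resulting $(\zeta,b,E,\Pi)$ are gauge invariant and satisfy (4.2)–(4.3).*
2. *For arbitrary $\zeta$, $b$ and arbitrary TT tensors $E$, $\Pi$ at a time $t_1\in I$, the system (4.2)–(4.3) has exactly one solution on $I$.*
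3. *That solution defines, through (4.2), a solution of all the linearized Einstein–Euler equations.*

*Solutions modulo gauge therefore correspond one to one with these free data.*

*Proof of 1.* By (3.2) and Lemma 2.2, the condition $\vartheta=0$ determines $T$. The condition $L^*E=0$ then determines $X$. The equations were derived above.

*Proof of 2.* Take $\zeta,b,\Pi\in\mathcal H^s$ and $E\in\mathcal H^{s+1}$; for dust take $b\in\mathcal H^{s+1}$. Then (4.2) gives $Y,\psi,\phi,\beta\in\mathcal H^{s+2}$.

To handle the time-dependent projector, put $\mathbb Q=L\mathcal GL^*$. Extend the tensor equations to all symmetric trace-free $E$ and $\Pi$ by

$$\dot E=\Pi+[\dot{\mathbb P},\mathbb P]E+\mathbb PR_1,\qquad\dot\Pi=(\mathbb P\Delta\mathbb P+\mathbb Q\Delta\mathbb Q)E+[\dot{\mathbb P},\mathbb P]\Pi+\mathbb PR_2 .$$

Here $R_1\in\mathcal H^{s+1}$ and $R_2\in\mathcal H^s$ collect the remaining terms of (4.3). For TT fields these equations are equivalent to the original ones.

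The commutator $[L^*,\Delta]$ has order one. So $\mathbb Q\Delta\mathbb P=L\mathcal G[L^*,\Delta]\mathbb P$ and its adjoint have order zero, as does $\dot{\mathbb P}$. Up to bounded operators on the chosen spaces, the extended system therefore consists of two uncoupled parts:

- the wave equation $\dot E=\Pi$, $\dot\Pi=\Delta E$;
- the principal part of the Euler equations on the background.

The second part is symmetric hyperbolic for $0<c_s\le1$ [19]. For orthogonal dust it is absent, since $\operatorname{div}b\in\mathcal H^s$ and $d\phi\in\mathcal H^{s+1}$.

The energy method and Duhamel's formula give a unique global solution for every $s$. Finally, $(\mathbb QE,\mathbb Q\Pi)$ satisfies a homogeneous system of the same kind, so it remains zero.

*Proof of 3.* Modify the system by using the equation for $\psi$ in (4.2) only at $t_1$. At other times, evolve $\psi$ by $-3\dot\psi=\theta\phi+\operatorname{div}\beta$. With $\psi\in\mathcal H^{s+1}$ as an additional unknown, the preceding argument again gives a global solution.

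Both sides of the first equation of (3.1) have the same TT part, by (4.3). They have the same divergence, by the definition of $\beta$. Hence (3.1) holds with $\vartheta=0$, and $P$ is the quantity that §3.1 associates with the metric we have constructed.

Let $\mathcal E=\delta(G+\Lambda g-T)$ be the residual of the spacetime Einstein equation, and $\mathcal C$ its normal-normal component. Equations (3.4b), (3.4c) and the TT part of (3.4d) hold by construction. So the mixed components of $\mathcal E$ vanish, and its spatial part is $LZ-\frac13\mathcal Ch$ for some vector field $Z$.

The fluid equations also hold, so the Bianchi identity makes $\mathcal E$ divergence-free. Its spatial and normal components are

$$L^*LZ=-\tfrac13d\mathcal C,\qquad\dot{\mathcal C}+\tfrac23\theta\,\mathcal C+\langle\sigma,LZ\rangle=0 .$$

Thus $\dot{\mathcal C}=-\frac23\theta\,\mathcal C+\frac13\langle\sigma,L\mathcal G\,d\mathcal C\rangle$. This is a linear equation with a bounded generator on $\mathcal H$. Since $\mathcal C(t_1)=0$, we get $\mathcal C=0$ and then $Z=0$.

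All the field equations therefore hold. By part 1 the constructed fields solve (4.2)–(4.3), and by part 2 they are its unique solution with the given data. ∎

## 5. A specific flow choice

Let the background be orthogonal, with $h(t)$ still arbitrary. Then $\delta_n=\zeta+3\psi$, and the second equation of (4.3) becomes $\mathcal L_tb=-f\,d(\phi+c_s^2\delta_n)$. It integrates to

$$b=w+d\chi,\qquad\mathcal L_tw=0,\qquad\dot\chi=-f(\phi+c_s^2\delta_n).$$

The vorticity $dw$ is conserved, and $w$ acts as a fixed source. Three degrees of freedom remain: the pair $(\zeta,\chi)$ and two gravitational wave polarizations.

Suppose that $w=0$. The time shift $T=\chi/f$ leads to comoving slices, on which the density contrast is $\delta_c=\delta_n-\theta T$. Since $\dot f=-c_s^2\theta f$, the lapse perturbation there is $-c_s^2\delta_c$. The continuity equation and (3.1) then give $\vartheta=-(\partial_t-c_s^2\theta)\delta_c$ on those slices. Inserting this into (3.4c), and transforming $\Sigma$ by (3.2), we find:

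> **The exact scalar wave equation**
>
> $$\begin{aligned}&\Big[(\partial_t+\tfrac23\theta)(\partial_t-c_s^2\theta)-c_s^2(\Delta+\dot\theta)-\tfrac12(1+3c_s^2)(\rho+p)\Big]\delta_c\\&\qquad=2\big\langle\sigma,\;P+3\psi\sigma+\nabla^2T+T\dot\sigma\big\rangle .\end{aligned}\tag{5.1}$$

In FLRW the right side vanishes. Equation (5.1) is then Bardeen's equation for the comoving density [14], which the Poisson equation converts into the usual wave equation for the Newtonian potential. With shear, the right side couples density to gravitational waves, and Theorem 4.1 supplies the equations that close the system.

## 6. Example: density contrasts

### 6.1 A growth law for dust

Consider orthogonal dust on $t_0\le t<\infty$ and a mode space $\mathcal H$. Suppose there are constants $\eta,\varrho>0$ and $q\ge0$, with $\varrho\ge2q(1-q)$, such that the following hold with $\epsilon=t^{-\eta}$.

- **(G1)** $K$ and the structure constants of the frame $e_a$ are $O(1/t)$. Moreover $t^2\rho=\varrho+O(\epsilon)$ and $tK\ge q-O(\epsilon)$.
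- **(G2)** $\|\varphi\|\lesssim\epsilon t\,\|d\varphi\|$ for all $\varphi\in\mathcal H^1$.
- **(G3)** $\|\Delta^{-1}\operatorname{div}((tK-q)\,d\varphi)\|=O(\epsilon)$ for each $\varphi$ in a dense set of fixed smooth functions.

Condition (G2) says that the modes enter the horizon. Condition (G3) says that their wave vectors align with the slowest direction of expansion, whose rate is $q/t$.

**Theorem 6.1.** *Let $\alpha$ be the positive root of*

$$\alpha(\alpha-1)+2q\alpha=\varrho/2 .$$

*For every smooth perturbation in $\mathcal H$, $\|\delta\rho/\rho\|=O(t^\alpha)$, and $t^{-\alpha}\delta\rho/\rho$ converges weakly to some $\delta_\infty\in\mathcal H$. The limits that occur are dense in $\mathcal H$. For all data outside a closed proper subspace, $\|\delta\rho/\rho\|\asymp t^\alpha$.*

Here $\delta\rho/\rho=\delta_n$ is taken in the gauge of §4.2. For irrotational perturbations, the comoving contrast $\delta_c$ has the same limit.

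*Proof.* All estimates are for large $t$, and $O(\cdot)$ refers to the norm of $\mathcal H$. Note that $\alpha>\max(0,1-2q)$. The assumption on $\varrho$ is equivalent to $\alpha\ge1-q$ when $q\le1$, and this inequality is trivial otherwise.

Write $b=w+d\chi$ as in §5, and define

$$u=\Delta\chi,\qquad W^2=\|\Pi\|^2+\|\nabla E\|^2,\qquad\mathcal N=\|\zeta\|+t\|u\|+tW+t\|\nabla w\| .$$

By (G1), the frame vectors are $O(t^{-q})$ in a fixed invariant basis. Hence $t\|\nabla w\|\lesssim t^{1-2q}+t^{-q}$. After decreasing $\eta$, this is $O(\epsilon t^\alpha)$.

*Step 1: the constrained fields are small.* By (G1), the connection is $O(t^{-1})$, and $\mathrm{Ric}$, $\nabla K$, $\dot\sigma$ and $\dot\theta$ are $O(t^{-2})$. With (G2) and the Bochner formulas, we get for tensors $A$, vectors $X$ and scalars $\varphi$

$$\|A\|\lesssim\epsilon t\|\nabla A\|,\qquad t\|\mathcal JX\|\lesssim\|\nabla X\|\lesssim\|LX\|,\qquad\|\nabla^2\varphi\|\lesssim\|\Delta\varphi\| .$$

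In particular $\|E\|+\|b\|\lesssim\epsilon\mathcal N$. Now go through (4.2) in order.

- Pairing $L^*LY$ with $Y$ gives $\|\nabla Y\|\lesssim t^{-1}\|E\|+\epsilon t^{-1}\|b\|$.
- The next two lines give $\|\Delta\psi\|+\|\Delta\phi\|\lesssim t^{-2}\mathcal N$.
- The last line gives $\|\nabla(\beta+Y)\|\lesssim t^{-1}(\|E\|+\|\psi\|+\|\phi\|)$.

Together,

$$\|\psi\|+\|\phi\|+t\big(\|d\psi\|+\|d\phi\|+\|\nabla Y\|+\|\nabla\beta\|\big)\lesssim\epsilon\mathcal N .\tag{6.1}$$

So $P$ and $\dot E$ both equal $\Pi+O(\epsilon\mathcal N/t)$. Also $\delta_n$ and $\delta_n-\theta\chi$ both equal $\zeta+O(\epsilon\mathcal N)$.

*Step 2: the gravitational waves.* By (4.3) and (6.1),

$$\mathbb P\dot\Pi+\theta\Pi-\mathbb P\Delta E=O(\epsilon\mathcal N/t^2).$$

By (3.1), $\dot E-\Pi=(3\psi+\phi)\sigma+L(\beta+Y)$. Since $E$ is TT, $\|L^*\Delta E\|\lesssim t^{-2}W$. Integrating by parts and using (6.1), we find

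$$|(\Delta E,\dot E-\Pi)|\lesssim\epsilon W\mathcal N/t^2 .$$

Finally, $[\partial_t,\nabla_a]E=-K_{ab}\nabla_bE+O(t^{-2}\|E\|)$. Therefore

$$\begin{aligned}\tfrac12\partial_tW^2&\le-\theta\|\Pi\|^2-K_{ab}(\nabla_aE,\nabla_bE)+C\epsilon W\mathcal N/t^2\\&\le-(q/t)W^2+C'\epsilon W\mathcal N/t^2 .\end{aligned}\tag{6.2}$$

*Step 3: the matter.* We have $\dot\zeta=-u-\operatorname{div}w+\operatorname{div}\beta$. From $\dot\chi=-\phi$ (normalizing $f=1$) and the lapse equation,

$$\dot u=-2\operatorname{div}(K\,d\chi)-\tfrac12\rho\zeta-2\langle\sigma,\dot E\rangle+O(\epsilon\mathcal N/t^2).$$

The term in $\dot E$ is not small, but it is a total derivative up to small terms. We absorb it by setting

$$z=-t\big(u+2\langle\sigma,E\rangle\big),\qquad\mathcal A\varphi=\operatorname{div}\big((tK-q)\,d\Delta^{-1}\varphi\big).$$

The operator $\mathcal A$ is bounded uniformly in $t$, and

$$\begin{aligned}t\dot\zeta&=z+O(\epsilon\mathcal N+t\|\nabla w\|),\\ t\dot z&=\tfrac\varrho2\zeta+(1-2q)z-2\mathcal Az+O(\epsilon\mathcal N).\end{aligned}\tag{6.3}$$

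Two integrations by parts give

$$\operatorname{Re}(\mathcal A\Delta\varphi,\Delta\varphi)=\big((tK-q)\nabla^2\varphi,\nabla^2\varphi\big)+O(\epsilon)\|\Delta\varphi\|^2 .$$

So $\operatorname{Re}(\mathcal Az,z)\ge-C\epsilon\|z\|^2$, by (G1).

The constant matrix in (6.3) is symmetric for the quadratic form $\frac\varrho2\|\zeta\|^2+\|z\|^2$. Its eigenvalues are $\alpha$ and $\alpha_-=1-2q-\alpha<0$. Let

$$\mathcal W=\tfrac\varrho2\|\zeta\|^2+\|z\|^2+t^2W^2 .$$

Combining (6.2), (6.3) and $1-q\le\alpha$, we obtain

$$t\dot{\mathcal W}\le(2\alpha+C\epsilon)\mathcal W+C_w\,\epsilon\,t^{2\alpha},$$

where $C_w=0$ if $w=0$. Since $\epsilon/t$ is integrable, Grönwall's lemma gives $\mathcal N=O(t^\alpha)$.

*Step 4: the limit.* Put $\ell_+=\frac\varrho2\zeta+\alpha z$ and $\ell_-=z-\alpha\zeta$. Let $\varphi$ be as in (G3), which states that $\|\mathcal A^*\varphi\|=O(\epsilon)$. Then (6.3) gives

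$$t\partial_t(\ell_+,\varphi)=\alpha(\ell_+,\varphi)+O(\epsilon t^\alpha),\qquad t\partial_t(\ell_-,\varphi)=\alpha_-(\ell_-,\varphi)+O(\epsilon t^\alpha).$$

Thus $t^{-\alpha}(\ell_+,\varphi)$ converges, and $t^{-\alpha}(\ell_-,\varphi)\to0$. We have $(\frac\varrho2+\alpha^2)\zeta=\ell_+-\alpha\ell_-$, and $t^{-\alpha}\zeta$ is bounded. Hence $t^{-\alpha}\zeta$ converges weakly.

*Step 5: sharpness.* Fix a smooth $\varphi_0$. At a late time $t_1$, prescribe

$$w=0,\qquad E=\Pi=0,\qquad\zeta=t_1^\alpha\varphi_0,\qquad z=\alpha\zeta .$$

Theorem 4.1 allows these data. The constants in Steps 3 and 4 do not depend on $t_1$. So $\|\delta_\infty\|\le C\|\varphi_0\|$, and $(\delta_\infty-\varphi_0,\varphi)=O(t_1^{-\eta})$ for each $\varphi$ in (G3).

Letting $t_1\to\infty$ shows that the linear space of limits is weakly dense, and hence dense. The map from data to $\delta_\infty$ is linear and continuous, so its kernel is a closed proper subspace. Outside the kernel, $\liminf t^{-\alpha}\|\delta\rho/\rho\|\ge\|\delta_\infty\|>0$. ∎

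We now verify (G1)–(G3) for three families of exact dust solutions with $\Lambda=0$ [22]. In each case (G1) is immediate, and we take $\varphi$ compactly supported in $x$.

### 6.2 Einstein–de Sitter universe

Here $q=2/3$, $\varrho=4/3$ and $tK-q=0$. Also $\|d\varphi\|\ge|\nu|\,t^{-2/3}\|\varphi\|$. We recover $\alpha=2/3$.

### 6.3 Bianchi II universe

The Collins–Stewart solution is

$$h=t^{3/2}(dx^2+dy_2^2)+t\,(dy_3+\tfrac12x\,dy_2)^2,\qquad\rho=\tfrac54t^{-2}.$$

So $q=1/2$ and $\varrho=5/4$. The mode spaces have $\nu_3\ne0$. Hence $\|d\varphi\|\ge|\nu_3|\,t^{-1/2}\|\varphi\|$ and $\|\Delta^{-1}\|\lesssim t$.

The tensor $tK-q$ has components only along the two faster directions. Therefore $\operatorname{div}((tK-q)d\varphi)=O(t^{-3/2})$, and (G3) holds. We obtain $\alpha^2=5/8$.

### 6.4 Bianchi VI universes

For $0\le r<1$, the Collins solution of type VI$_{-r^2}$ is

$$h=t^2dx^2+t^{1+r}e^{(1+r)x}dy_2^2+t^{1-r}e^{-(1-r)x}dy_3^2,\qquad\rho=(1-r^2)\,t^{-2}.$$

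So $q=(1-r)/2$ and $\varrho=1-r^2$. The mode spaces have $\nu_2\nu_3\neq0$. The arithmetic-geometric mean inequality, with weights $(1\mp r)/2$, gives

$$\nu_2^2\,t^{-1-r}e^{-(1+r)x}+\nu_3^2\,t^{-1+r}e^{(1-r)x}\gtrsim t^{-(1-r^2)}$$

uniformly in $x$. This proves (G2), and shows that $\|\Delta^{-1}\|\lesssim t^{1-r^2}$.

Moreover $\operatorname{div}((tK-q)d\varphi)=O(t^{-2}+r\,t^{-1-r})$, so (G3) holds. We obtain $\alpha=\frac12(r+\sqrt{2-r^2})$.

### 6.5 General backgrounds of these types

Suppose that $h$ and $t\mathcal L_th$ approach those of one of these solutions with relative error $O(t^{-\eta})$. Then (G1) and (G2) persist, with the density controlled by the Hamiltonian constraint.

Condition (G3) also persists. The divergence of a vector field is the same for all invariant metrics. An invariant correction $A'=O(t^{-\eta})$ to $tK-q$ contributes the operator $\Delta^{-1}\operatorname{div}(A'd\,\cdot)$, whose norm is $O(t^{-\eta})$ by the estimates of Step 1.

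Every expanding orthogonal dust model with $\Lambda=0$ of type I, II or VI$_0$ converges, in expansion-normalized variables, to the corresponding solution above. That solution is a hyperbolic sink within its type [22, Ch. 6; 23]. These models can be diagonalized, and integrating their three expansion rates gives the required power-law approach.

**Corollary 6.2.** *In every mode space, generic linear density contrasts grow exactly as $t^\alpha$ on the following expanding orthogonal dust backgrounds with $\Lambda=0$.*

| Background | $\alpha$ |
|---|---|
| Any model of type I | $2/3$ |
| Any model of type II | $\sqrt{10}/4\approx0.79$ |
| Any model of type VI$_0$ | $1/\sqrt2\approx0.71$ |
| Type VI$_h$, $-1<h<0$, approaching the Collins solution at a power rate | $\frac12\big(\sqrt{-h}+\sqrt{2+h}\big)$ |

## 7. Discussion and conclusion

We have obtained a complete linear perturbation theory for barotropic Bianchi universes. It holds for every type and assumes no smallness of shear, curvature or tilt. Unlike the HAIPE, the system (4.2)–(4.3) is sufficient as well as necessary for the field equations, and it describes all eight free functions.

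The growth law shows that persistent anisotropy changes the exponent of structure formation. The type II and VI universes above have the same volume expansion as Einstein–de Sitter and less matter, yet their density contrasts grow faster. The reason is that the friction is set by the slowest direction of expansion rather than by the mean. In Bianchi I the shear decays and the exponent is unchanged.

The results have limits. Equations (3.4) hold for any matter, but we closed them only for a barotropic perfect fluid, and tilted dust is not covered. The estimates hold mode by mode and are not claimed to be uniform in $\nu$. A null set of wave vectors is excluded, as are the three lowest spins in type IX. Theorem 6.1 is a linear statement, so it describes physical structure only while the contrast is small.

A natural next step is to couple (4.2)–(4.3) to radiative transfer. This would allow the CMB calculations begun in [13] to be carried out on backgrounds with shear.

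## References

1. P. K. Aluri et al., Class. Quantum Grav. **40**, 094001 (2023).
2. T. E. Perko, R. A. Matzner and L. C. Shepley, Phys. Rev. D **6**, 969 (1972).
3. T. S. Pereira, C. Pitrou and J.-P. Uzan, JCAP **09** (2007) 006.
4. A. E. Gümrükçüoğlu, C. R. Contaldi and M. Peloso, JCAP **11** (2007) 005.
5. I. Agullo, J. Olmedo and V. Sreenath, arXiv:2003.08428.
6. Z. Keresztes, M. Forsberg, M. Bradley, P. K. S. Dunsby and L. Á. Gergely, arXiv:1507.08300.
7. R. Törnkvist and M. Bradley, arXiv:1910.00892.
8. B. L. Hu and T. Regge, Phys. Rev. Lett. **29**, 1616 (1972).
9. M. Tanimoto, arXiv:gr-qc/0306087.
10. F. O. Franco and T. S. Pereira, arXiv:1709.00007.
11. A. Pontzen and A. Challinor, arXiv:1009.3935.
12. R. W. Scholtens, M. Seri, H. Waalkens and R. van de Weygaert, *Fundamental Cosmic Anisotropy and its Ramifications II*, arXiv:2604.19706.
13. R. W. Scholtens, M. Seri, H. Waalkens and R. van de Weygaert, *Exploring the CMB in Anisotropic Universes*, arXiv:2605.14970.
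14. J. M. Bardeen, Phys. Rev. D **22**, 1882 (1980).
15. J. W. York, J. Math. Phys. **14**, 456 (1973); L. Smarr and J. W. York, Phys. Rev. D **17**, 2529 (1978).
16. A. E. Fischer and V. Moncrief, Nucl. Phys. B Proc. Suppl. **57**, 142 (1997).
17. A. G. Doroshkevich, Ya. B. Zel'dovich and I. D. Novikov, Sov. Phys. JETP **33**, 1 (1971).
18. E. Dimastrogiovanni, W. Fischler and S. Paban, arXiv:0803.2490.
19. Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).
20. R. M. Wald, Phys. Rev. D **28**, 2118 (1983).
21. B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's Property (T)* (Cambridge University Press, 2008), Appendix G.
22. J. Wainwright and G. F. R. Ellis (eds.), *Dynamical Systems in Cosmology* (Cambridge University Press, 1997), Chs. 6 and 9.
23. J. Wainwright and L. Hsu, Class. Quantum Grav. **6**, 1409 (1989).
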